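\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The stochastic heat equation on an angle: a short proof]
{A short proof of the weighted $L_p$-estimate for the stochastic heat equation on an angular domain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the weighted $L_p$-estimate of Cioica-Licht, Kim, Lee and Lindner for the stochastic convolution of the Dirichlet heat kernel on a planar angular domain. It covers all $p\geq2$, all angles $\kappa_0\in(0,2\pi)$ and the whole range of weights, with an explicit constant that is independent of the time horizon. Pointwise bounds on the Green function are replaced by one explicit superharmonic function. A variant of the argument identifies the exact set of weights for which the estimate holds.
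\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent In this article we return to the estimate from which the weighted $L_p$-theory of stochastic partial differential equations on domains with corners started. Let $(w^k_t)$, $k\in\bN$, be independent real Wiener processes and let $T\in(0,\infty)$. Consider the equation
\begin{equation}\label{eq:SHE}
\mathrm{d}u=(\Delta u+f)\dd t+\sum_{k=1}^\infty g^k\dd w^k_t
\quad\text{on }(0,T]\times\cD,
\end{equation}
with vanishing initial and boundary values, where
\[
\cD:=\big\{(r\cos\vartheta,r\sin\vartheta): r>0,\ 0<\vartheta<\kappa_0\big\},
\qquad \kappa_0\in(0,2\pi).
\]
If $G$ denotes the Green function of the Dirichlet heat equation on $\cD$, the contribution of the noise to the solution is
\begin{equation}\label{eq:w}
w(t,x):=\sum_{k=1}^\infty\int_0^t\int_\cD G(t-s,x,y)\,g^k(s,y)\dd y\dd w^k_s .
\end{equation}
The main result of Cioica-Licht, Kim, Lee and Lindner \cite[Theorem~2.1]{CKLL} states that, for $p\geq2$,
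\begin{equation}\label{eq:main}
\E\int_0^T\!\!\int_\cD\big||x|^{-1}w(t,x)\big|^p|x|^{\theta-2}\dd x\dd t
\leq N\,\E\int_0^T\!\!\int_\cD|g(t,x)|_{\ell_2}^p|x|^{\theta-2}\dd x\dd t
\end{equation}
with $N$ independent of $T$, whenever
\begin{equation}\label{eq:range}
p\Big(1-\frac{\pi}{\kappa_0}\Big)<\theta<p\Big(1+\frac{\pi}{\kappa_0}\Big).
\end{equation}
From this they deduce the unique solvability of \eqref{eq:SHE} in weighted Sobolev spaces \cite[Theorem~3.7]{CKLL}.

Our purpose is to give a short proof of \eqref{eq:main}. With $a:=1-\theta/p$, condition \eqref{eq:range} becomes $|a|<\pi/\kappa_0$. For such $a$, both $|x|^{a}$ and $|x|^{-a}$ are comparable to strictly superharmonic functions on $\cD$. These two functions supply the two hypotheses of Schur's test for a weighted heat potential. One application of the Cauchy--Schwarz inequality then bounds the quadratic variation in \eqref{eq:w} by this potential, and Schur's test with exponent $p/2$ gives \eqref{eq:main}.

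The earlier proofs known to us all rest on Gaussian bounds for $G$ with additional factors that describe its decay at the vertex. The proof in \cite{CKLL} combines Kozlov's bound \cite{Koz} with several pages of integral estimates, treating $p=2$ and $p>2$ separately. Refined bounds, which also involve the distance to the boundary, underlie the extensions to mixed weights by Cioica-Licht \cite{Cio} and to cones by Kim, Lee and Seo \cite{KLS}. Cioica-Licht, Lorist and Werner \cite{CLW} use such bounds and an extrapolation theorem to obtain a bounded $H^\infty$-calculus for the Dirichlet Laplacian, from which the stochastic theory can be recovered through \cite{NVW}. The proof below needs no kernel bound, functional calculus or regularity theory.

Its ingredients have clear precedents. The use of the Burkholder--Davis--Gundy inequality to pass to a deterministic problem is taken from \cite{CKLL}. Our superharmonic function is the classical Phragm\'en--Lindel\"of barrier of a sector. Schur's test with a pair of positive solutions was applied to elliptic Green operators by Pinchover \cite[Theorem~3.1]{Pin}, and Step~1 of our proof is a parabolic version of that argument. Closest in spirit is the work of Seo \cite{Seo1,Seo2}, who avoids kernel bounds for the deterministic heat equation by combining superharmonic weights with Hardy's inequality, and who names the stochastic equation as a further application in \cite{Seo1}. What we add is the observation that the stochastic estimate, in the whole range \eqref{eq:range}, reduces in one line to Schur's test.

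Section~\ref{sec:main} contains the complete proof of \eqref{eq:main}. Section~\ref{sec:optimal} is a supplement. It shows that the upper bound in \eqref{eq:range} can be raised to $p(2+\pi/\kappa_0)$, and that neither end of the resulting interval can be improved.

\smallskip

\noindent\textbf{Notation.}
The angle $\kappa_0$ is fixed, as in \cite{CKLL}, and constants may depend on it. We put $\nu:=\pi/\kappa_0$ and $\rho(x):=|x|$, and write $(r,\vartheta)$ for the polar coordinates of $x\in\cD$. For a Borel function $F$ on $(0,T]\times\cD$ and $1\leq q<\infty$, let
\[
\|F\|_q:=\bigg(\int_0^T\!\!\int_\cD|F(t,x)|^q\,\frac{\mathrm{d}x}{|x|^2}\dd t\bigg)^{1/q}.
\]
The value of the finite constant $N$ may change from line to line.

\section{Main estimate}\label{sec:main}

\noindent Let $(\Omega,\cF,\mathbb{P})$ be a complete probability space with a filtration $(\cF_t)_{t\geq0}$ such that $\cF_0$ contains the null sets. The $w^k$ are independent Wiener processes with respect to this filtration, and $\cP_T$ is the predictable $\sigma$-field on $\Omega\times(0,T]$.

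We use only the following textbook description of the Green function, that is, of the Dirichlet heat kernel of $\cD$; see \cite[Section~2.2]{CZ}. The function $G$ is continuous and non-negative on $(0,\infty)\times\cD\times\cD$, it satisfies $G(t,x,y)=G(t,y,x)$, and for Borel functions $f\geq0$,
\begin{equation}\label{eq:P}
P_tf(x):=\int_\cD G(t,x,y)f(y)\dd y=\bE_x\big[f(X_t);\,t<\tau\big].
\end{equation}
Here $X$ is an auxiliary planar Brownian motion with generator $\Delta$, started at $x$, and $\tau$ is its exit time from $\cD$.

\begin{thm}[{\cite[Theorem~2.1]{CKLL}}]\label{thm:main}
Let $p\in[2,\infty)$ and let $\theta$ satisfy \eqref{eq:range}. There is a constant $N$, determined by $p$, $\theta$ and the fixed angle, and independent of $T$, with the following property. If $g$ is an $\ell_2$-valued $\cP_T\otimes\cB(\cD)$-measurable function for which the right hand side of \eqref{eq:main} is finite, then $w(t,x)$ is well-defined for almost all $(t,x)$ and \eqref{eq:main} holds.
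\end{thm}

The geometry of $\cD$ enters only through the next lemma.

\begin{lemma}\label{lem:barrier}
Let $|a|<\nu$. There is a constant $M$, depending only on $|a|$ and $\kappa_0$, such that
\begin{equation}\label{eq:barrier}
P_t\rho^{a}+\int_0^tP_s\rho^{a-2}\dd s\leq M\rho^{a}
\quad\text{on $\cD$, for all $t>0$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda:=(|a|+\nu)/2$ and $c:=\cos(\lambda\kappa_0/2)$. Since $\lambda\kappa_0<\pi$, we have $c>0$. The function
\[
\phi(x):=r^a\cos\big(\lambda(\vartheta-\kappa_0/2)\big)
\]
is smooth on $\cD$ and satisfies
\begin{equation}\label{eq:phi}
c\rho^a\leq\phi\leq\rho^a,
\qquad
-\Delta\phi=(\lambda^2-a^2)\rho^{-2}\phi\geq c(\lambda^2-a^2)\rho^{a-2}>0.
\end{equation}
Fix $x\in\cD$. Exhaust $\cD$ by an increasing sequence of open sets that contain $x$ and have compact closure in $\cD$, and let $\tau_n$ be their exit times. By It\^o's formula and $\phi\geq0$,
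\begin{align*}
\phi(x)&=\bE_x\,\phi(X_{t\wedge\tau_n})+\bE_x\int_0^{t\wedge\tau_n}(-\Delta\phi)(X_s)\dd s\\
&\geq\bE_x\big[\phi(X_t);\,t<\tau_n\big]+\int_0^t\bE_x\big[(-\Delta\phi)(X_s);\,s<\tau_n\big]\dd s.
\end{align*}
The events $\{s<\tau_n\}$ increase to $\{s<\tau\}$, so monotone convergence and \eqref{eq:P} give
\[
P_t\phi+\int_0^tP_s(-\Delta\phi)\dd s\leq\phi.
\]
By \eqref{eq:phi}, this implies \eqref{eq:barrier} with $1/M=c\min\{1,\lambda^2-a^2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a:=1-\theta/p$ and $h:=\rho^{1-a}|g|_{\ell_2}$. Then \eqref{eq:range} says that $|a|<\nu$, and \eqref{eq:main} reads
\[
\E\|\rho^{-a}w\|_p^p\leq N\,\E\|h\|_p^p .
\]

\noindent\textbf{Step 1.}
For Borel functions $F\geq0$ on $(0,T]\times\cD$, define
\[
\cK_aF(t,\cdot):=\rho^{-a}\int_0^tP_{t-s}\big(\rho^{a-2}F(s,\cdot)\big)\dd s .
\]
Lemma~\ref{lem:barrier} gives $\cK_a1\leq M$. By Tonelli's theorem, the symmetry of $G$ and Lemma~\ref{lem:barrier} for $-a$,
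\[
\|\cK_aF\|_1=\int_0^T\!\!\int_\cD\rho^{a-2}F(s,\cdot)\bigg(\int_s^TP_{t-s}\rho^{-a-2}\dd t\bigg)\dd y\dd s\leq M\|F\|_1 .
\]
For $q\geq1$, H\"older's inequality yields $(\cK_aF)^q\leq(\cK_a1)^{q-1}\cK_a(F^q)$. Hence
\begin{equation}\label{eq:schur}
\|\cK_aF\|_q\leq M\|F\|_q,\qquad 1\leq q<\infty.
\end{equation}

\noindent\textbf{Step 2.}
Let
\[
Q(t,\cdot):=\int_0^t\big(P_{t-s}|g(s,\cdot)|_{\ell_2}\big)^2\dd s .
\]
Since $|g|_{\ell_2}=\rho^{a/2}\cdot\rho^{a/2-1}h$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:barrier} give
\begin{equation}\label{eq:CS}
\big(P_{t-s}|g(s,\cdot)|_{\ell_2}\big)^2
\leq P_{t-s}\rho^a\cdot P_{t-s}\big(\rho^{a-2}h^2(s,\cdot)\big)
\leq M\rho^aP_{t-s}\big(\rho^{a-2}h^2(s,\cdot)\big).
\end{equation}
Integration in $s$ shows that $\rho^{-2a}Q\leq M\cK_a(h^2)$. By \eqref{eq:schur} with $q=p/2$, for every $\omega\in\Omega$,
\begin{equation}\label{eq:Q}
\|\rho^{-a}Q^{1/2}\|_p^2=\|\rho^{-2a}Q\|_{p/2}\leq M^2\|h^2\|_{p/2}=M^2\|h\|_p^2 .
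\end{equation}

\noindent\textbf{Step 3.}
By \eqref{eq:Q}, $\E\,Q(t,x)^{p/2}<\infty$ for almost all $(t,x)$. Fix such a point. Then
\[
\sigma_s:=\int_\cD G(t-s,x,y)g(s,y)\dd y
\]
exists as a Bochner integral in $\ell_2$ for almost all $(\omega,s)\in\Omega\times(0,t)$; elsewhere we set $\sigma_s=0$. This process is predictable and $\int_0^t|\sigma_s|_{\ell_2}^2\dd s\leq Q(t,x)$. Thus $w(t,x)=\sum_k\int_0^t\sigma^k_s\dd w^k_s$ is well-defined. The Burkholder--Davis--Gundy inequality \cite[Theorem~4.36]{DZ} gives
\[
\E|w(t,x)|^p\leq B_p\,\E\bigg(\int_0^t|\sigma_s|_{\ell_2}^2\dd s\bigg)^{p/2}\leq B_p\,\E\,Q(t,x)^{p/2},
\]
where $B_p$ depends only on $p$. Multiply by $|x|^{-ap-2}$, integrate over $(0,T]\times\cD$ and use \eqref{eq:Q}. This proves \eqref{eq:main} with $N=B_pM^p$.
\end{proof}

\begin{remark}\label{rem:version}
As in \cite[Remark~2.4]{CKLL}, $w$ stands for a $\cP_T\otimes\cB(\cD)$-measurable version. We recall why one exists. Suppose first that $g$ is a finite linear combination of functions $\one_A\one_{(s_1,s_2]}\one_B\,\mathrm{e}_k$, where $A\in\cF_{s_1}$, $B$ is a Borel set with compact closure in $\cD$, and $\mathrm{e}_k$ is a standard basis vector of $\ell_2$. Then $w$ is adapted and continuous in $(t,x)$ with values in $L_2(\Omega)$, so it has a predictable version. For general $g$, choose such functions $g_n$ so that the integral on the right of \eqref{eq:main} for $g-g_n$ is at most $2^{-n}$. Let $w_n$ be predictable versions of their convolutions. Steps~2 and~3, applied to $g-g_n$, give $\sum_n\E|w(t,x)-w_n(t,x)|^p<\infty$ for almost all $(t,x)$. The pointwise limit of $(w_n)$, set to zero where it does not exist, is therefore a predictable version of $w$.
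\end{remark}

\begin{remark}\label{rem:det}
Step~1 also contains the deterministic counterpart of \eqref{eq:main}, due to Nazarov \cite{Naz} and Solonnikov \cite{Sol}. Indeed, $v(t,\cdot):=\int_0^tP_{t-s}f(s,\cdot)\dd s$ satisfies $\rho^{-a}|v|\leq\cK_a(\rho^{2-a}|f|)$. For $p>1$ and $\theta$ as in \eqref{eq:range}, \eqref{eq:schur} with $q=p$ therefore gives
\[
\int_0^T\!\!\int_\cD\big||x|^{-1}v\big|^p|x|^{\theta-2}\dd x\dd t
\leq M^p\int_0^T\!\!\int_\cD\big||x|f\big|^p|x|^{\theta-2}\dd x\dd t .
\]
\end{remark}

\section{The optimal range of weights}\label{sec:optimal}

\noindent In \eqref{eq:CS} the weight was split symmetrically. An asymmetric splitting gives a larger range, which turns out to be the exact one. The upper endpoint below already occurs in the $H^\infty$-calculus of \cite[Theorem~A]{CLW}, whose authors point out that their result extends the ranges previously known for \eqref{eq:SHE}. We give a direct argument, which concerns the convolution estimate only and makes no assertion about uniqueness for \eqref{eq:SHE}.

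\begin{thm}\label{thm:optimal}
Let $p\in[2,\infty)$ and $\theta\in\bR$. If
\begin{equation}\label{eq:optimal}
p\Big(1-\frac{\pi}{\kappa_0}\Big)<\theta<p\Big(2+\frac{\pi}{\kappa_0}\Big),
\end{equation}
then the conclusion of Theorem~\ref{thm:main} holds. Otherwise there is no $T>0$ for which \eqref{eq:main} holds with a finite constant independent of $g$.
\end{thm}

We first extend the bound on the first term in \eqref{eq:barrier} to more singular powers.

\begin{lemma}\label{lem:moment}
If $-2-\nu<b<\nu$, then $P_t\rho^b\leq N\rho^b$ for all $t>0$, where $N$ depends only on $b$ and $\kappa_0$.
\end{lemma}

\begin{proof}
Choose $\lambda\in(0,\nu)$ with $-2-\lambda<b<\lambda$, so that $\gamma:=(b+\lambda)/2\in(-1,\lambda)$. The function $H(x):=r^\lambda\cos(\lambda(\vartheta-\kappa_0/2))$ is harmonic on $\cD$ and comparable to $\rho^\lambda$. For radial $f$ we have $\Delta(Hf)=H\big(f''+(1+2\lambda)f'/r\big)$. Consequently,
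\[
U(s,x):=s^{-1-\lambda}e^{-r^2/(4s)}H(x)
\]
is a positive solution of $\partial_sU=\Delta U$ on $(0,\infty)\times\cD$. Apply It\^o's formula to $U(s+t-u,X_u)$, $0\leq u\leq t$, and stop as in the proof of Lemma~\ref{lem:barrier}. This gives the first inequality in
\[
P_tU(s,\cdot)\leq U(s+t,\cdot)\leq N\rho^\lambda(\rho^2+s)^{-1-\lambda}.
\]
The second holds because $(1+z)^{1+\lambda}e^{-z/4}$ is bounded for $z\geq0$. Moreover,
\[
\int_0^\infty U(s,\cdot)\,s^\gamma\dd s=4^{\lambda-\gamma}\,\Gamma(\lambda-\gamma)\,\rho^{2\gamma-2\lambda}H
\]
is comparable to $\rho^b$. Since $-1<\gamma<\lambda$, we conclude that
\[
P_t\rho^b\leq N\int_0^\infty P_tU(s,\cdot)\,s^\gamma\dd s
\leq N\rho^\lambda\int_0^\infty\frac{s^\gamma\dd s}{(\rho^2+s)^{1+\lambda}}=N\rho^b .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
\textbf{Step 1.}
Assume \eqref{eq:optimal} and define $a$, $h$ and $Q$ as before. Then $-1-\nu<a<\nu$, so we can write $2a=b+a'$ with $-2-\nu<b<\nu$ and $|a'|<\nu$. Use $|g|_{\ell_2}=\rho^{b/2}\cdot\rho^{a'/2-1}h$ and Lemma~\ref{lem:moment} in \eqref{eq:CS}. The result is $\rho^{-2a}Q\leq N\cK_{a'}(h^2)$. Now \eqref{eq:schur} for $a'$ gives \eqref{eq:Q} with a different constant, and the rest of the proof of Theorem~\ref{thm:main} applies unchanged.

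\smallskip

\noindent\textbf{Step 2.}
Suppose that \eqref{eq:main} holds for some $T>0$. We use the classical expansion
\[
G(s,x,y)=\frac{1}{\kappa_0s}\,e^{-\frac{r^2+\varrho^2}{4s}}
\sum_{n=1}^\infty I_{n\nu}\Big(\frac{r\varrho}{2s}\Big)\sin(n\nu\vartheta)\sin(n\nu\vartheta'),
\]
which converges uniformly in the angular variables; see \cite[Lemma~1]{BS}, where the generator is $\Delta/2$. Here $(\varrho,\vartheta')$ are the polar coordinates of $y$, and $I_\alpha$ is the modified Bessel function.

For $\varepsilon\in(0,1)$, put $L:=\log(1/\varepsilon)$ and
\[
g^1(t,y):=\one_{[\varepsilon,1]}(\varrho)\,\varrho^{-\nu-2}\sin(\nu\vartheta'),
\qquad g^k:=0\quad(k\geq2).
\]
By orthogonality, only the term $n=1$ contributes to $P_sg^1$. Since $I_\nu(z)\geq(z/2)^\nu/\Gamma(\nu+1)$, we get, for $r\leq1$ and $T/4\leq s\leq T/2$,
\[
P_sg^1(x)=\frac{\sin(\nu\vartheta)}{2s}\int_\varepsilon^1e^{-\frac{r^2+\varrho^2}{4s}}I_\nu\Big(\frac{r\varrho}{2s}\Big)\varrho^{-\nu-1}\dd\varrho
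\geq c\,L\,r^\nu\sin(\nu\vartheta),
\]
where $c>0$ depends only on $T$ and $\nu$. By Jensen's inequality and It\^o's isometry,
\[
\E|w(t,x)|^p\geq\bigg(\int_0^t\big(P_sg^1(x)\big)^2\dd s\bigg)^{p/2}.
\]
Restricting the left hand side of \eqref{eq:main} to $r\leq1$ and $t\geq T/2$, we obtain
\[
L^p\int_0^1r^{\theta-p(1-\nu)}\,\frac{\mathrm{d}r}{r}
\leq N\int_\varepsilon^1\varrho^{\theta-p(2+\nu)}\,\frac{\mathrm{d}\varrho}{\varrho},
\]
with $N$ independent of $\varepsilon$. The right hand side is finite, which forces $\theta>p(1-\nu)$. If $\theta\geq p(2+\nu)$, the right hand side is at most $NL$. This is impossible as $\varepsilon\to0$, because $p>1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
R.~Ba\~nuelos and R.~G.~Smits, \emph{Brownian motion in cones}, Probab. Theory Related Fields \textbf{108} (1997), 299--319.

\bibitem{CZ}
K.~L.~Chung and Z.~Zhao, \emph{From Brownian Motion to Schr\"odinger's Equation}, Springer, Berlin, 1995.

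\bibitem{Cio}
P.~A.~Cioica-Licht, \emph{An $L_p$-theory for the stochastic heat equation on angular domains in $\bR^2$ with mixed weights}, arXiv:2003.03782.

\bibitem{CKLL}
P.~A.~Cioica-Licht, K.-H.~Kim, K.~Lee and F.~Lindner, \emph{An $L_p$-estimate for the stochastic heat equation on an angular domain in $\bR^2$}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{6} (2018), 45--72; arXiv:1603.08908.

\bibitem{CLW}
P.~A.~Cioica-Licht, E.~Lorist and P.~T.~Werner, \emph{$H^\infty$-calculus for the Dirichlet Laplacian on conical domains}, arXiv:2509.09519.

\bibitem{DZ}
G.~Da~Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{KLS}
K.-H.~Kim, K.~Lee and J.~Seo, \emph{Sobolev space theory and H\"older estimates for the stochastic partial differential equations on conic and polygonal domains}, J. Differential Equations (2022); arXiv:2103.15372.

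\bibitem{Koz}
V.~A.~Kozlov, \emph{Asymptotics of the Green function and Poisson kernels of a mixed parabolic problem in a cone.~II} (in Russian), Z. Anal. Anwendungen \textbf{10} (1991), 27--42.

\bibitem{Naz}
A.~I.~Nazarov, \emph{$L_p$-estimates for a solution to the Dirichlet problem and to the Neumann problem for the heat equation in a wedge with edge of arbitrary codimension}, J. Math. Sci. (N.Y.) \textbf{106} (2001), 2989--3014.

\bibitem{NVW}
J.~van Neerven, M.~Veraar and L.~Weis, \emph{Stochastic maximal $L^p$-regularity}, Ann. Probab. \textbf{40} (2012), 788--812.

\bibitem{Pin}
Y.~Pinchover, \emph{On the boundedness and compactness of weighted Green operators of second-order elliptic operators}, arXiv:1601.01464.

\bibitem{Seo1}
J.~Seo, \emph{Sobolev space theory for Poisson's and the heat equations in non-smooth domains via superharmonic functions and Hardy's inequality}, arXiv:2304.10451.

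\bibitem{Seo2}
J.~Seo, \emph{Weighted Sobolev space theory for the heat equation and the time-fractional heat equation in non-smooth domains}, arXiv:2411.06761.

\bibitem{Sol}
V.~A.~Solonnikov, \emph{$L_p$-estimates for solutions of the heat equation in a dihedral angle}, Rend. Mat. Appl. (7) \textbf{21} (2001), 1--15.

\end{thebibliography}

\end{document}
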